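\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bh}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Isometry groups of infinite-type hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

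\begin{abstract}
Aougab, Patel and Vlamis asked which groups are isometry groups of complete hyperbolic metrics on a given 2-manifold. The answer is known for orientable infinite-genus 2-manifolds without planar ends. We answer the question for every 2-manifold of infinite genus, with arbitrary planar ends and orientable or not, and for every planar 2-manifold of infinite type. For the remaining 2-manifolds of infinite type we reduce it to the description of finite group actions on a closed surface. We also give a necessary and sufficient condition for every finite group to occur. Three classes of groups arise in the previously known case, whereas continuum many arise in general.
\end{abstract}

\maketitle

\section{Introduction}

Greenberg \cite{Greenberg} realized each finite group as the symmetry group of a closed hyperbolic surface. Allcock \cite{Allcock} and Winkelmann \cite{Winkelmann} did the same for countable groups, using surfaces that may have infinite genus. In these results the surface is chosen after the group. Aougab, Patel and Vlamis \cite{APV} reversed the order. Say that a group is \emph{realized} on a 2-manifold $S$ if it is isomorphic to the full isometry group of a complete hyperbolic metric on $S$.

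\begin{problem}[\cite{APV}]
Given $S$, determine the groups realized on $S$.
\end{problem}

They gave a nearly complete answer when $S$ is orientable, has infinite genus, and has no planar ends. Under the same hypotheses, Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite{ARSVW} completed it to a trichotomy: the realized groups are the countable groups, the virtually cyclic groups, or the finite groups. Planar ends are known to be harmless when the end space is self-similar (see \cite[Section 4.2]{APV} and \cite{Fanoni}), and Fanoni and Fisac \cite{FF} realize all finite groups when the end space is homeomorphic to two copies of itself. In general, however, planar ends obstruct finite groups, and the right condition to impose on them is left open in \cite{APV}.

In this paper we remove all three hypotheses. Let $\cE$ be the end space of $S$. Homeomorphisms of $\cE$, and actions on it, are required to preserve the sets of non-planar and of non-orientable ends. Actions on $\cE$ need not be faithful. Self-similar and translatable end spaces, which generalize a point and a pair of like points, are defined in Section~\ref{sec:star}. We call $S$ \emph{finitely non-orientable} if it is non-orientable but has no non-orientable end. Such a 2-manifold is \emph{even} or \emph{odd} according to its number of crosscaps. Dihedral groups include $\bz/2\times\bz/2$.

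\begin{Def}\label{def:admissible}
A \emph{signed action} of a finite group $G$ on $\cE$ is an action together with a homomorphism $\sigma_x\colon G_x\to\{\pm1\}$ on the stabilizer of each orientable end $x$, such that:
\begin{enumerate}
\item[(S1)] $\sigma_{gx}(ghg^{-1})=\sigma_x(h)$, and $\sigma_y=\sigma_x|_{G_y}$ for all $y$ close enough to $x$;
\item[(S2)] if $x$ is planar, then $\ker\sigma_x$ is cyclic and acts freely on a punctured neighborhood of $x$, and every element of $G_x\ssm\ker\sigma_x$ has order two.
\end{enumerate}
When $S$ has infinite genus, a signed action is \emph{admissible} if in addition:
\begin{enumerate}
\item[(S3)] if $S$ is orientable, the $\sigma_x$ are restrictions of one homomorphism $\sigma\colon G\to\{\pm1\}$;
\item[(S4)] if $S$ is odd, the Sylow 2-subgroups of $G$ are cyclic or dihedral.
\end{enumerate}
\end{Def}

\begin{Main}\label{thm:A}
Let $S$ be any 2-manifold of infinite genus and let $G$ be a group.
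\begin{enumerate}
\item If $\cE$ is self-similar and $S$ is not finitely non-orientable, then $G$ is realized on $S$ if and only if $G$ is countable.
\item If $\cE$ is translatable but not self-similar, and $S$ is not finitely non-orientable, then $G$ is realized on $S$ if and only if $G$ is virtually cyclic.
\item In every other case, $G$ is realized on $S$ if and only if $G$ is finite and has an admissible action on $\cE$.
\end{enumerate}
\end{Main}

If $S$ is orientable and has no planar ends, then the trivial action with trivial signs is admissible, and we recover the trichotomy of \cite{APV,ARSVW}. For orientable $S$, part (1) was known, and part (2) has an analogue for translation surfaces in \cite{ARSVW}. The main new content is part (3) and the non-orientable case.

A 2-manifold of finite genus has the form $\Sigma\ssm\cE$ with $\Sigma$ closed. If a finite group acts on $\Sigma$, we write $\sigma_p$ for the local orientation character of the stabilizer of $p\in\Sigma$. An action on a 2-manifold is called \emph{proper} if it is faithful, properly discontinuous, and by homeomorphisms. A \emph{star point} of $\cE$ is a point each of whose neighborhoods contains a clopen copy of $\cE$; such a point exists exactly when $\cE$ is self-similar.

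\begin{Main}\label{thm:B}
Let $S=\Sigma\ssm\cE$ have finite genus and infinite type. In (1)--(4) assume that $\Sigma$ is the sphere. Up to isomorphism, the groups realized on $S$ are the following.
\begin{enumerate}
\item If $\cE$ has more than one star point: all groups that act properly on some planar 2-manifold.
\item If $\cE$ has exactly one star point $x$, and $\cE\ssm\{x\}\cong\bn\times T$ for some compact $T$: the discrete subgroups of $\isom(\br^2)$ and $\isom(\bh^2)$.
\item If $\cE$ has exactly one star point and (2) does not apply: the non-cocompact discrete subgroups of $\isom(\br^2)$ and $\isom(\bh^2)$.
\item If $\cE$ is translatable but not self-similar: the discrete subgroups of $\isom(S^1\times\br)$.
\item In every other case: the finite groups that have a faithful action on $\Sigma$ and a signed action on $\cE$ for which there is an equivariant injection of sets $\mu\colon\cE\to\Sigma$ with $\sigma_{\mu(x)}=\sigma_x$ for all $x$.
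\end{enumerate}
\end{Main}

The end spaces given by the Cantor set, $\omega+1$, $\omega^\omega+1$ and $\omega\cdot2+1$ illustrate (1)--(4), in that order. In particular, $\bz^2$ is realized on the sphere minus $\omega+1$ but not on the sphere minus $\omega^\omega+1$.

\begin{Rem}
By the linearization theorems of Maskit \cite{Maskit} and Haas \cite{Haas}, the groups in (1) are the groups of M\"obius and anti-M\"obius transformations that act properly on a domain in the sphere; we do not use this. Georgakopoulos \cite{Georg} studied the finitely generated ones and raised the question of which planar surfaces carry a proper action of an infinite group. Theorem~\ref{thm:B} answers this for infinite type.

In (5), $\mu$ need not be continuous, so the condition only compares numbers of orbits of each type. We do not list the finite group actions on $\Sigma$. They necessarily enter the answer: for $\Sigma$ other than the sphere, the groups realized on $\Sigma$ minus a Cantor set are exactly the finite groups acting faithfully on $\Sigma$.
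\end{Rem}

For the end spaces met most often, the criteria for finite groups become arithmetic. Following Mann and Rafi \cite{MR}, an end is \emph{stable} if it is a star point of one of its clopen neighborhoods.

\begin{Main}\label{thm:C}
Let $S$ have infinite type. Suppose that $S$ has only countably many planar ends, or that all of its ends are stable. Then $\Homeo(\cE)$ has finitely many finite orbits of planar ends, say of sizes $n_1,\dots,n_r$, and a finite group $G$ is realized on $S$ if and only if the relevant condition below holds.
\begin{enumerate}
\item ($S$ orientable, of infinite genus.) For some homomorphism $\sigma\colon G\to\{\pm1\}$, each $n_j$ is a sum of indices $[G:H]$ of subgroups $H$ that have a faithful representation in $O(2)$ with determinant $\sigma|_H$.
\item ($S$ non-orientable, of infinite genus.) Each $n_j$ is a sum of indices of cyclic or dihedral subgroups, and (S4) holds.
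\item ($S=\Sigma\ssm\cE$ of finite genus.) $G$ acts faithfully on $\Sigma$ with pairwise disjoint invariant sets of sizes $n_1,\dots,n_r$.
\end{enumerate}
\end{Main}

Repeated summands are allowed. For example, every countable group is realized on the Loch Ness monster surface. After adding one puncture, exactly the finite cyclic and dihedral groups remain. After adding one crosscap instead, exactly the finite groups with cyclic or dihedral Sylow 2-subgroups remain, so $A_7$ is realized and $A_8$ is not.

Next we identify the optimal condition on planar ends, with no assumption on $\cE$.

\begin{Main}\label{thm:D}
Let $S$ have infinite genus. Every finite group is realized on $S$ if and only if $S$ is not odd and every finite group has an action on $\cE$ that is free on the planar ends. Under the hypothesis of Theorem~\ref{thm:C}, this holds if and only if $S$ is not odd and no planar end has a finite $\Homeo(\cE)$-orbit.
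\end{Main}

Proposition~\ref{prop:example} shows that the second criterion fails for general end spaces, and that continuum many different classes of groups occur as $S$ varies. We also obtain two corollaries.

\begin{Cor}\label{cor:proper}
A group is realized on an infinite-type 2-manifold $S$ if and only if it acts properly on $S$. In particular, subgroups of realized groups are realized.
\end{Cor}

\begin{Cor}\label{cor:mcg}
Let $S$ be orientable of infinite genus. A finite group embeds in the orientation-preserving mapping class group of $S$ if and only if it acts on $\cE$ so that the stabilizer of each planar end is cyclic and acts freely on a punctured neighborhood of that end.
\end{Cor}

Gluing surfaces along a graph with a group action, and using short geodesics to exclude unwanted isometries, are ideas of Allcock \cite{Allcock} that were developed in \cite{APV}. Here the two steps are separated, which lets us use actions with fixed points and reflections. For finite groups, the gluing pattern is an invariant tree of clopen subsets of $\cE$.

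\subsection*{Outline}
Section~\ref{sec:prelim} collects background and the gluing construction. Section~\ref{sec:rigid} turns proper actions into full isometry groups. Section~\ref{sec:finite} treats finite groups, Section~\ref{sec:star} self-similar end spaces, and Section~\ref{sec:infinite} infinite groups. Theorems~\ref{thm:A} and~\ref{thm:B} and the corollaries are deduced in Section~\ref{sec:proofs}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:planar}.

\section{Preliminaries}\label{sec:prelim}

A 2-manifold is connected, second countable and without boundary. It has \emph{infinite type} if its fundamental group is not finitely generated.

\subsection{Ends and the classification of surfaces}
An end is \emph{planar} (respectively \emph{orientable}) if it has a planar (respectively orientable) neighborhood. The non-orientable and the non-planar ends form closed sets $\cE_{no}\subset\cE_{np}\subset\cE$. We put $\cP=\cE\ssm\cE_{np}$. A \emph{marked space} is a compact, metrizable, totally disconnected space with two nested closed subsets, for whose points we use the same terms. A \emph{copy} of a marked space $A$ in $\cE$ is a clopen subset homeomorphic to $A$, respecting the markings.

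Let $S$ be finitely non-orientable. Take a compact connected subsurface with orientable complement and cap off its boundary circles with discs. The parity of the Euler characteristic of the result depends only on $S$, and determines whether $S$ is even or odd. There are thus four orientability classes: orientable, even, odd, and having a non-orientable end.

\begin{Thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]\label{thm:richards}
Two 2-manifolds of the same genus and orientability class are homeomorphic if and only if their marked end spaces are. Every marked space is the end space of a 2-manifold, which can be taken orientable if no point is marked non-orientable.
\end{Thm}

It follows that $S\cup\cP$ is a 2-manifold, in the topology of the end compactification $\bar S=S\cup\cE$. Homeomorphisms of $S$ extend to $\bar S$.

\subsection{Group actions}
The isometry group of a complete hyperbolic metric on an infinite-type 2-manifold is countable and acts properly \cite[Section 2.4]{APV}; in the non-orientable case, pass to the orientation cover. In the other direction we use the following classical consequence of Ker\'ekj\'art\'o's linearization theorem (see \cite{Kolev}) and uniformization.

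\begin{Thm}\label{thm:smooth}
A proper action on a 2-manifold preserves a smooth structure and a complete metric of constant curvature, which is hyperbolic if the manifold has infinite type. In particular, each point stabilizer acts near the point as a finite subgroup of $O(2)$.
\end{Thm}

If $K\le G$ acts on $B$, then $G\times_KB$ denotes the induced $G$-space, a disjoint union of $[G:K]$ copies of $B$.

\begin{Lem}\label{lem:slice}
Let $G$ act properly discontinuously, but not necessarily faithfully, on a separable, locally compact, totally disconnected metric space $Y$. Then $Y$ is a countable disjoint union of invariant open sets $G\times_{K_j}B_j$, where $K_j$ is the stabilizer of a point of $Y$, $B_j$ is compact and open, and $\operatorname{diam}B_j\to0$. If $Y/G$ is compact, the union is finite.
\end{Lem}

\begin{proof}
Each $y$ has arbitrarily small compact open $G_y$-invariant neighborhoods that are disjoint from their other translates. Partition $Y/G$ into a sequence of compact open sets, and cover the $n$th by the images of finitely many such neighborhoods of diameter less than $1/n$. Then make the resulting invariant sets disjoint by taking successive differences.
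\end{proof}

\subsection{Gluing along a graph}\label{sec:glue}
Let $G$ act on a connected, locally finite, directed graph $\Gamma$ with finite vertex stabilizers. Suppose that $G$ also acts on a disjoint union of 2-manifolds $M_v$, indexed by the vertices, so that $gM_v=M_{gv}$ and $G_v$ acts faithfully on $M_v$. For one edge in each orbit, choose a closed disc in the manifold at each of its endpoints, in such a way that all translates of all the discs are disjoint. Delete the interiors of these translates, identify the two boundary circles belonging to each chosen edge, and extend the identifications equivariantly. Each $M_v$ loses finitely many discs, and we obtain a 2-manifold $X$ with a proper action of $G$.

Exhausting $X$ by compact parts of finitely many $M_v$ shows that
\[
\cE(X)=\cE(\Gamma)\sqcup\bigsqcup_v\cE(M_v).
\]
Each $\cE(M_v)$ is clopen and keeps its marking. A basic neighborhood of an end of $\Gamma$ is given by a component $C$ of the complement of a finite set of vertices: it consists of the ends of $C$ and the sets $\cE(M_v)$ with $v\in C$. An end of $\Gamma$ is non-planar (respectively non-orientable) in $X$ if it is a limit of vertices $v$ for which $M_v$ is non-planar (respectively non-orientable).

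Suppose that every $M_v$ is orientable and that $G_v$ has orientation character $\sigma|_{G_v}$, for one homomorphism $\sigma\colon G\to\{\pm1\}$. Then we may orient the $M_v$ so that each $g$ acts with sign $\sigma(g)$. If the chosen identifications are compatible with the orientations, so are their translates. Hence $X$ is orientable, with orientation character $\sigma$. We always glue in this way when possible.

\section{From actions to isometry groups}\label{sec:rigid}

Throughout this section $G$ acts properly on an infinite-type 2-manifold $S$. We remove extra isometries by changing the metric on a single orbit of compact subsurfaces.

\begin{Def}
A \emph{marker} is an eight-holed sphere $W\subset S$ such that:
\begin{enumerate}[(i)]
\item $S\ssm W$ has eight components, each with non-abelian fundamental group;
\item $gW\cap W=\varnothing$ for every $g$ outside the stabilizer $G_W$;
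\item $G_W$ is trivial, or is generated by a reflection of $W$ preserving each boundary circle.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:marker}
If the action has a marker, then $G$ is realized on $S$.
\end{Prop}

\begin{proof}
Start with an invariant complete hyperbolic metric. By (i), $W$ is isotopic to a subsurface with geodesic boundary, which we again call $W$. Its distinct translates have disjoint interiors, and (iii) still holds. Label the boundary circles $b_1,\dots,b_8$, in cyclic order along the mirror if $G_W\neq1$. Choose a $G_W$-invariant pants decomposition of $W$ with interior curves $c_0,\dots,c_4$ as follows. For $1\le i\le4$, the curves $c_i,b_{2i-1},b_{2i}$ bound a pair of pants. The curves $c_0,c_1,c_2$ bound a pair of pants $Y$, and $c_0,c_3,c_4$ bound a pair of pants $Y'$.

Let $L\ge1$ bound the lengths of the $b_i$, and put $\eta=\arcsinh(1/\sinh(L/2))$. Choose distinct positive numbers $\varepsilon_0,\dots,\varepsilon_4<\min(1,\eta)$, none of which is the length of a closed geodesic in the present metric. This excludes only countably many values.

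Give $W$ a new hyperbolic metric with geodesic boundary, inducing the old metric on $\partial W$, in which $c_i$ is a geodesic of length $\varepsilon_i$. If $G_W\ne1$, do this by doubling a polygon made of six right-angled hexagons, so that the metric is $G_W$-invariant. If $G_W=1$, twist along $c_0$ so that the seams of $Y$ and of $Y'$ meet $c_0$ in different pairs of points. Transport the new metric to all translates of $W$. The result is a $G$-invariant hyperbolic metric on $S$. It can be taken bi-Lipschitz to the old one, so it is complete.

Let $\gamma$ be a simple closed geodesic of length $\varepsilon_i$ in the new metric. It meets the interior of a translate of $W$, since otherwise it would be a geodesic of the old metric. It cannot cross a cuff of one of the six pairs of pants in that translate, because each cuff has a half-collar of width at least $\eta$ in the pair of pants \cite[Section 3.1]{Buser}. Hence $\gamma$ is a cuff, and therefore a translate of $c_i$.

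It follows that any isometry $f$ preserves the $G$-orbit of each $c_i$, and so takes $Y$ to a translate of $Y$. After composing with an element of $G$, we may assume that $f$ preserves $Y$ and each of its cuffs. Then $f|_Y$ is the identity or the reflection in the seams. If $G_W\ne1$, both are restrictions of elements of $G_W$. If $G_W=1$, the reflection is impossible: $f$ would also restrict to the reflection in the seams of $Y'$, which has different fixed points on $c_0$. So $f$ agrees with an element of $G$ on an open set, and hence everywhere.
\end{proof}

\begin{Rem}\label{rem:disc}
Let $S$ have finite genus. Suppose that $D\subset\bar S$ is a closed disc, disjoint from its translates by non-trivial elements, with $\partial D\subset S$. If $D$ contains at least $14$ ends and misses at least two, then it contains a marker. Indeed, delete from its interior seven disjoint discs that cover $D\cap\cE$ and contain at least two ends each.
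\end{Rem}

\begin{Prop}\label{prop:realize}
If $S$ has infinite genus or $G$ is finite, then $G$ is realized on $S$.
\end{Prop}

\begin{proof}
Suppose that $S$ has infinite genus. Take a small disc with pairwise disjoint translates, and form the equivariant connected sum with a closed orientable surface of genus seven at each translate. This does not change the end space, the orientability class, or the set of non-orientable ends. The new handles accumulate only at limits of translates of a compact connected non-planar subsurface containing the disc, and such ends were already non-planar. So the new manifold is homeomorphic to $S$. Removing seven one-holed tori from one of the new summands leaves a marker.

Suppose now that $G$ is finite and $S=\Sigma\ssm\cE$ has finite genus, so that $\cE$ is infinite. Apply Theorem~\ref{thm:smooth} to $\Sigma$. The quotient $\Sigma/G$ is a compact orbifold whose regular part is connected, and the image $\cE/G$ is infinite, compact and totally disconnected. If infinitely many of its points are regular, choose a disc in the regular part that contains at least $14$ of them, misses at least two, and has none on its boundary. A lift of this disc satisfies Remark~\ref{rem:disc}.

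Otherwise infinitely many points of $\cE/G$ lie on the mirror boundary. Choose a compact mirror arc, without corner points and with endpoints outside $\cE/G$, that contains at least $14$ of them and misses at least two. A thin half-disc along this arc lifts to a disc $D$ whose stabilizer is generated by a reflection, such that $D\cap\cE$ lies on the mirror. Deleting seven symmetric discs as in Remark~\ref{rem:disc} gives a marker. In each case Proposition~\ref{prop:marker} applies.
\end{proof}

\section{Finite groups}\label{sec:finite}

In this section $G$ is finite. We first read off a signed action from an action on $S$, and then reverse the process.

\subsection{Obstructions}

\begin{Lem}\label{lem:necessary}
A faithful action of $G$ on $S$ induces a signed action on $\cE$. It is admissible if $S$ has infinite genus.
\end{Lem}

\begin{proof}
Let $x$ be an orientable end. For a large invariant compact subsurface, the complementary component containing $x$ is orientable and has stabilizer $G_x$. Let $\sigma_x$ be its orientation character. Then (S1) and (S3) are immediate. If $x$ is planar, apply Theorem~\ref{thm:smooth} to $S\cup\cP$. Near $x$, the group $G_x$ acts as a subgroup of $O(2)$ with determinant $\sigma_x$, which gives (S2).

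Suppose that $S$ is odd. Take an invariant compact connected subsurface with orientable complement, and extend the action by coning over discs that cap off its boundary. We obtain a faithful action on a closed surface of odd Euler characteristic. Let $Q$ be a Sylow 2-subgroup. In the barycentric subdivision of an invariant triangulation, the simplices not fixed pointwise by $Q$ fall into $Q$-orbits of even size. Hence $Q$ fixes a point and embeds in $O(2)$. This is (S4).
\end{proof}

\subsection{Building blocks}

\begin{Lem}\label{lem:embed}
Let $H\le O(2)$ be finite. Suppose that $H$ acts on a compact, metrizable, totally disconnected space $V$, fixing a point $x$, and that $H\cap SO(2)$ acts freely on $V\ssm\{x\}$. Then $V$ embeds equivariantly in the unit disc.
\end{Lem}

\begin{proof}
Write $V\ssm\{x\}=\bigsqcup_jH\times_{K_j}B_j$ as in Lemma~\ref{lem:slice}. Each $K_j$ is trivial or generated by a reflection. Choose a round disc $D_j$ centered at a point of norm $2^{-j}$ with stabilizer $K_j$, small enough that the translates of the $D_j$ are pairwise equal or disjoint. It suffices to embed $B_j$ in $D_j$ equivariantly for $K_j$, and to send $x$ to the origin.

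This is clear if $K_j=1$. If $K_j=\langle s\rangle$, write $B_j\ssm\Fix(s)=U\sqcup sU$ with $U$ open, using Lemma~\ref{lem:slice} again. Let $q\colon B_j\to\br$ induce an embedding of $B_j/K_j$. Let $\delta$ be the distance to $\Fix(s)$ in an invariant metric on $B_j$, with $\delta=1$ if $\Fix(s)$ is empty. The map $b\mapsto(q(b),\pm\delta(b))$, with the plus sign on $U$ and the minus sign on $sU$, is an embedding that carries $s$ to the reflection in the first axis. Rescale it and move it into $D_j$.
\end{proof}

\begin{Lem}\label{lem:closed}
A finite group $H$ acts faithfully on:
\begin{enumerate}[(a)]
\item a closed orientable surface of positive genus, with any prescribed orientation character;
\item a closed non-orientable surface of even Euler characteristic;
\item a closed surface of odd Euler characteristic, if its Sylow 2-subgroups are cyclic or dihedral.
\end{enumerate}
\end{Lem}

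\begin{proof}
Each identification in Section~\ref{sec:glue} lowers the Euler characteristic by two. For (a) glue tori, and for (b) glue Klein bottles, along a Cayley graph of $H$. For (c), a Sylow 2-subgroup $Q$ embeds in $SO(3)$ and so acts faithfully on $\br P^2$. Add the vertex set $H/Q$ to the graph in (b), join each $h$ to $hQ$, and place $H\times_Q\br P^2$ at the new vertices. The number $[H:Q]$ of projective planes is odd.
\end{proof}

\subsection{Realization}
Fix a signed action on $\cE$. Choose a refining sequence of $G$-invariant finite clopen partitions, starting with $\{\cE\}$, whose mesh tends to zero. Their members, called \emph{cells}, are the vertices of a rooted tree; cells from different partitions count as different. For a cell $V$ with stabilizer $G_V$, we have $G_y\le G_V$ for all $y\in V$.

Call a cell $V$ other than the root \emph{oriented} if it has no non-orientable end and contains a point $x$ such that $G_x=G_V$ and $\sigma_y=\sigma_x|_{G_y}$ for all $y\in V$. The character $\sigma_V=\sigma_x$ does not depend on the choice of $x$. Call $V$ \emph{flat}, with \emph{center} $x$, if moreover $V\subset\cP$ and $\ker\sigma_x$ acts freely on $V\ssm\{x\}$.

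Both properties are $G$-invariant. By (S1) and (S2), every small enough cell around an orientable end is oriented, and every small enough cell around a planar end is flat. If $V$ is flat, then (S2) implies that $G_V$ has a faithful representation in $O(2)$ with determinant $\sigma_V$. Lemma~\ref{lem:embed} applies to $V$ and to any such representation.

\begin{Thm}\label{thm:finite}
Let $S$ have infinite genus. A finite group acts faithfully on $S$ if and only if it has an admissible action on $\cE$. If $S$ is orientable, the orientation character can be taken to be the homomorphism $\sigma$ in (S3).
\end{Thm}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. For sufficiency, let $\Gamma$ be the tree of cells with all proper descendants of flat cells removed. Its leaves are flat cells that partition $\cP$, and its ends correspond to the points of $\cE_{np}$.

We assign characters to some of the vertices. If $S$ is orientable, every vertex $V$ receives $\sigma|_{G_V}$. Otherwise, if $V$ or one of its ancestors is oriented, let $V_0$ be the oriented one closest to the root, and give $V$ the character $\sigma_{V_0}|_{G_V}$. In both cases a leaf $V$ receives $\sigma_V$. Now choose $M_V$ for one vertex in each orbit, and extend by induction of group actions.
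\begin{itemize}
\item If $V$ is a leaf, embed it in $\br^2\subset S^2$ by Lemma~\ref{lem:embed} and put $M_V=S^2\ssm V$.
\item If $V$ is not a leaf and has a character, use Lemma~\ref{lem:closed}(a) with that character.
\item If $V$ has no character, use Lemma~\ref{lem:closed}(b), except at the root when $S$ is odd, where we use Lemma~\ref{lem:closed}(c).
\end{itemize}
Glue along $\Gamma$ to obtain $X$. If $S$ is orientable, make all identifications compatible with orientations. Otherwise do so on the subtree below each $V_0$, where $G_{V_0}$ acts with character $\sigma_{V_0}$.

By Section~\ref{sec:glue}, $\cE(X)$ is the union of $\cE(\Gamma)=\cE_{np}$ and the leaves. The ends lying over the subtree below a vertex $V$ are exactly the points of $V$. So the natural bijection $\cE(X)\to\cE$ is a homeomorphism.

We check the markings. The points of the leaves are planar ends of $X$. Each end of $\Gamma$ is a limit of closed surfaces other than spheres, so it is non-planar. If it belongs to $\cE_{no}$, then no vertex on its ray has a character, and it is non-orientable in $X$. If it does not, then it lies below a vertex over whose subtree $X$ is orientable.

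Thus $X$ has infinite genus and the same marked end space as $S$. If $S$ is orientable, so is $X$, with character $\sigma$. If $S$ is finitely non-orientable, then by compactness only finitely many vertices lack a character, and the root is one of them. So $X$ is finitely non-orientable, and its parity is that of the Euler characteristic of the surface at the root. In all cases $X\cong S$ by Theorem~\ref{thm:richards}.
\end{proof}

\begin{Thm}\label{thm:finitegenus}
Let $S=\Sigma\ssm\cE$ have finite genus. A finite group acts faithfully on $S$ if and only if it satisfies the condition in Theorem~\ref{thm:B}(5).
\end{Thm}

\begin{proof}
For necessity, use Lemma~\ref{lem:necessary} and let $\mu$ be the inclusion. For sufficiency, the flat cells with no flat ancestor form a finite invariant partition of $\cE$. Choose their centers $x_V$ equivariantly. The points $\mu(x_V)$ are distinct, and the stabilizer of $\mu(x_V)$ is $G_V$, acting near it with determinant $\sigma_V$. By Lemma~\ref{lem:embed}, we can embed the cells equivariantly in small disjoint discs about these points. The complement of their union is invariant and homeomorphic to $S$.
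\end{proof}

\section{Star points and self-similarity}\label{sec:star}

This section concerns only marked spaces. Following \cite{MR}, $\cE$ is \emph{self-similar} if in every finite clopen partition some member contains a copy of $\cE$. We call $\cE$ \emph{translatable} if
\[
\cE=\{e_-\}\sqcup\bigsqcup_{n\in\bz}T_n\sqcup\{e_+\},
\]
where the $T_n$ are copies of one marked space $T$, possibly empty, that converge to $e_\pm$ as $n\to\pm\infty$, and $e_-$ and $e_+$ have the same marking. This is the end-space form of Schaffer-Cohen's notion of a translatable surface \cite{SC}.

Our first lemma is a version of the shift argument used in \cite[Section 4]{MR}. Given a finite or infinite sequence of marked spaces $A_i$ and points $z_i\in\cE$, the result of \emph{attaching $A_i$ at $z_i$} is the compact space
\[
\cE'=(\cE\times\{\infty\})\cup\bigcup_i(\{z_i\}\times A_i)\ \subset\ \cE\times\Big(\bigsqcup_iA_i\cup\{\infty\}\Big),
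\]
where the second factor is the one-point compactification.

\begin{Lem}\label{lem:absorb}
Suppose that the $z_i$ lie in a closed set $Z$, and that every neighborhood of $z_i$ contains a copy of $A_i$ disjoint from $Z$. Then there is a homeomorphism $\cE'\to\cE$ fixing $Z$ pointwise.
\end{Lem}

\begin{proof}
Inductively choose pairwise disjoint copies $A_{i,k}\subset\cE\ssm Z$ of $A_i$, for $k\ge1$, with $A_{i,k}$ within distance $1/(i+k)$ of $z_i$. Put $A_{i,0}=A_i\subset\cE'$. Define a bijection $h\colon\cE'\to\cE$ by homeomorphisms $A_{i,k}\to A_{i,k+1}$ and by the identity elsewhere. It differs from the projection $\cE'\to\cE$ only on the clopen sets $A_{i,k}$, and there by at most $2/(i+k)$. Hence $h$ is a uniform limit of continuous maps, and so is a homeomorphism.
\end{proof}

The next lemma is a form of the equivalence between self-similarity and radial symmetry in \cite[Section 5]{APV}. We include a proof because we need it with non-orientable ends.

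\begin{Lem}\label{lem:star}
\begin{enumerate}[(a)]
\item $\cE$ is self-similar if and only if it has a star point.
\item A point $x$ is a star point if and only if every compact open subset of $\cE\ssm\{x\}$ has a copy in each punctured neighborhood of $x$.
\item Let $x$ be a star point. Every clopen neighborhood of $x$ is homeomorphic to $\cE$, fixing $x$. If $\cE\ssm\{x\}=\bigsqcup_nA_n$ with $A_n$ compact and open, and $I$ is a non-empty countable set, then the one-point compactification of $\bigsqcup_nI\times A_n$ is homeomorphic to $\cE$, with the added point corresponding to $x$. In particular, every finite group acts on $\cE$ fixing $x$ and freely elsewhere.
\item If there is more than one star point, then the star points form a perfect set and $\cE\cong\cE\sqcup\cE$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from compactness. Suppose that $x$ satisfies the condition in (b). Both homeomorphisms in (c) are then given by Lemma~\ref{lem:absorb} with $Z=\{x\}$: attach $\cE\ssm U$ to a clopen neighborhood $U$ of $x$, or attach the additional copies of the $A_n$ to $\cE$. In particular, $x$ is a star point.

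Conversely, let $x$ be a star point and $U$ a neighborhood of $x$. A homeomorphism from $\cE$ onto a copy of $\cE$ in $U$ takes star points to star points of $\cE$. If $x$ is the only star point, this map fixes $x$, and so takes $\cE\ssm\{x\}$ into $U\ssm\{x\}$. If there are two star points, then $\cE$ contains two disjoint copies of itself. So does $U$, and one of them misses $x$. This proves (b) and (c).

In the latter case every neighborhood of a star point contains two star points. Splitting $\cE$ into two clopen sets that each contain a star point, and applying (c), gives (d).
\end{proof}

\begin{Lem}\label{lem:trans}
A translatable space does not have exactly one star point. If it has none, then every homeomorphism preserves $\{e_-,e_+\}$.
\end{Lem}

\begin{proof}
There are homeomorphisms that shift the $T_n$ and that exchange $e_-$ with $e_+$. So no point is fixed by all homeomorphisms, which gives the first claim. Let $R=\{e_+\}\cup\bigcup_{n\ge0}T_n$. Then $\cE\cong R\sqcup R$, and every neighborhood of $e_\pm$ contains a copy of $R$. If a homeomorphism takes $e_\pm$ into some $T_n$, then $T$ contains a copy of $R$, and so $e_+$ is a star point.
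\end{proof}

\begin{Lem}\label{lem:perfect}
Let $\cE$ have more than one star point. Let $\cE'$ be a marked space with a non-empty closed subset $\Lambda$ whose complement is a disjoint union of copies of $\cE$. Suppose that all points of $\cE$ and $\cE'$ are planar, and that these copies have diameters tending to zero and accumulate at every point of $\Lambda$. Then $\cE'\cong\cE$.
\end{Lem}

\begin{proof}
Sending each copy to a nearest point of $\Lambda$ defines a continuous retraction $r\colon\cE'\to\Lambda$. Take a refining sequence of finite clopen partitions of $\Lambda$, starting with $\{\Lambda\}$, with mesh tending to zero, and view the cells $v$ as a rooted tree. Let $U'_v=\cE'$ for the root. For the other cells, let $U'_v$ be $r^{-1}(v)$ with finitely many copies removed. We can do this so that the sets are nested along the tree, their diameters tend to zero with the depth, and the set $B'_v$ obtained from $U'_v$ by removing the sets of its children is non-empty. Then $B'_v$ is a finite union of copies, so $B'_v\cong\cE$ by Lemma~\ref{lem:star}(d).

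The star points of $\cE$ form a perfect set. So we can choose clopen sets $U_v\subset\cE$ in the same pattern, with diameters tending to zero, such that each corresponding difference $B_v$ contains a star point. Then $B_v\cong\cE$ by Lemma~\ref{lem:star}(c). Homeomorphisms $B'_v\to B_v$ extend to a bijection $\cE'\to\cE$ that takes each $U'_v$ to $U_v$, and this bijection is a homeomorphism.
\end{proof}

\section{Denumerable groups}\label{sec:infinite}

We now find the 2-manifolds on which an infinite group can act properly, and then construct the actions.

\subsection{Limit sets}
Let an infinite group $G$ act properly on $S$. Fix $p\in S$, and let $\Lambda\subset\cE$ be the set of accumulation points of $Gp$. The following argument goes back to the work of Freudenthal and Hopf on ends of groups.

\begin{Lem}\label{lem:conv}
Every sequence of distinct elements of $G$ has a subsequence $g_n$ for which there are $a,b\in\Lambda$ with $g_n\to a$ uniformly on compact subsets of $\bar S\ssm\{b\}$.
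\end{Lem}

\begin{proof}
Pass to a subsequence with $g_np\to a$ and $g_n^{-1}p\to b$. Let $K\ni p$ be a compact connected subsurface, and let $U$ and $V$ be the components of $\bar S\ssm K$ containing $a$ and $b$. For large $n$, the connected set $g_n^{-1}K$ misses $K$ and meets $V$, so it lies in $V$. Then the connected set $g_n(\bar S\ssm V)$ misses $K$ and contains $g_np\in U$, so it lies in $U$. As $K$ grows, $U$ and $V$ run through neighborhood bases at $a$ and $b$.
\end{proof}

Thus $G$ is a convergence group on $\bar S$ with limit set $\Lambda$, and every point of $\Lambda$ occurs as $a$. We use the following standard facts \cite[Section 2]{Tukia}, \cite{Bowditch}.
\begin{itemize}
\item $G$ acts properly discontinuously on $\bar S\ssm\Lambda$.
\item If $|\Lambda|=2$, then $G$ has an infinite cyclic subgroup $\langle\tau\rangle$ of finite index. It acts cocompactly on $\bar S\ssm\Lambda$, and the two points of $\Lambda$ are the attracting and repelling fixed points of $\tau$.
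\item If $|\Lambda|>2$, then $\Lambda$ is perfect and $G$ has no finite orbit.
\end{itemize}

\begin{Prop}\label{prop:limit}
If $S$ is non-planar (respectively non-orientable), then so is every point of $\Lambda$. Moreover:
\begin{enumerate}[(a)]
\item if $|\Lambda|\ne2$, then every point of $\Lambda$ is a star point of $\cE$;
\item if $|\Lambda|=2$, then $\cE$ is translatable and $G$ is virtually cyclic.
\end{enumerate}
\end{Prop}

\begin{proof}
Every neighborhood of a point of $\Lambda$ contains a translate of any given compact subsurface. This gives the first claim.

If $\Lambda=\{x\}$, then $G$ fixes $x$ and moves any compact subset of $\cE\ssm\{x\}$ into any punctured neighborhood of $x$. So $x$ is a star point by Lemma~\ref{lem:star}(b).

Let $|\Lambda|>2$, and let $U\subset\cE$ be an open set meeting $\Lambda$. Choose distinct $a_1,a_2\in U\cap\Lambda$, and sequences with $g_n\to a_1$ away from $b_1$ and $h_n\to a_2$ away from $b_2$. Since $G$ has no fixed point, we may precompose the $h_n$ with one element to arrange $b_1\ne b_2$. Choose a clopen set $V$ containing $b_1$ but not $b_2$. For large $n$, the sets $g_n(\cE\ssm V)$ and $h_n(V)$ are disjoint and lie in $U$. Their union is a copy of $\cE$.

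If $|\Lambda|=2$, Lemma~\ref{lem:slice} gives a compact open set $T$ with $\cE\ssm\Lambda=\bigsqcup_{n\in\bz}\tau^nT$. The two points of $\Lambda$ have the same marking by the first claim.
\end{proof}

\subsection{Infinite genus}

\begin{Prop}\label{prop:construct}
Let $S$ have infinite genus and not be finitely non-orientable. If $\cE$ is self-similar, then every countable group acts properly on $S$. If $\cE$ is translatable, then every virtually cyclic group acts properly on $S$.
\end{Prop}

\begin{proof}
For $A\subset\cE$ clopen, possibly empty, let $M(A)$ be a non-planar 2-manifold with marked end space $A$ that is orientable if and only if $S$ is. Replacing $G$ by $G\times\bz$ if it is finite, we may assume that $G$ is infinite.

Let $x$ be a star point and write $\cE\ssm\{x\}=\bigsqcup_{n\in\bn}A_n$ with $A_n$ compact and open. The end $x$ is non-planar, and it is non-orientable if $S$ is. Enumerate the non-trivial elements of $G$ as $g_1,g_2,\dots$. Let $\Gamma$ have vertex set $G\times\bn$, with edges from $(g,n)$ to $(g,n+1)$ and to $(gg_k,n)$ for $k\le n$. This graph is connected and locally finite, and $G$ acts freely on it. It has one end, because any two columns $\{g\}\times\bn$ are joined at all large heights. Glue along $\Gamma$, placing $M(A_n)$ at $(g,n)$. The end space of the result is the one-point compactification of $\bigsqcup_nG\times A_n$, with the added point marked like $x$. By Lemma~\ref{lem:star}(c) and Theorem~\ref{thm:richards}, the result is homeomorphic to $S$.

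If $\cE$ is translatable, then $e_\pm$ are non-planar, and they are non-orientable if $S$ is. A Cayley graph of $G$ for a finite generating set has two ends. Glue along it, placing $M(T)$ at every vertex. The end space consists of two points marked like $e_\pm$, each the limit of a sequence of copies of $T$, together with these copies. So the result is again homeomorphic to $S$.
\end{proof}

\subsection{Planar 2-manifolds}

\begin{Prop}\label{prop:planar}
In each of the cases (1)--(4) of Theorem~\ref{thm:B}, every group acting properly on $S$ is on the stated list, and every group on the list is realized on $S$.
\end{Prop}

\begin{proof}
Here $\bar S=S^2$ and $\cE$ is infinite.

\emph{Case (1).} The first assertion is trivial. Let $G$ act properly on a planar 2-manifold $S_0$, and extend the action to $\bar S_0\cong S^2$. Let $\Lambda$ be the limit set, taken to be empty if $G$ is finite. Choose a closed disc $D\subset S_0$ with pairwise disjoint translates, and embed $\cE$ in its interior. Then $\cE'=\Lambda\cup G\cE$ is compact and totally disconnected, and $G$ acts properly on $S^2\ssm\cE'$.

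If $G$ is finite, then $\cE'\cong\cE$ by Lemma~\ref{lem:star}(d), and Proposition~\ref{prop:realize} applies. If $G$ is infinite, then $\cE'\cong\cE$ by Lemmas~\ref{lem:conv} and~\ref{lem:perfect}. By Remark~\ref{rem:disc}, $D$ contains a marker, and Proposition~\ref{prop:marker} applies.

\emph{Cases (2) and (3).} Let $G$ act properly on $S$. It fixes the unique star point $x$. If $G$ is infinite, then Proposition~\ref{prop:limit} and Lemma~\ref{lem:trans} force $\Lambda=\{x\}$. So $G$, finite or not, acts properly on the plane $S^2\ssm\{x\}$. By Theorem~\ref{thm:smooth}, this action is conjugate to that of a discrete group of isometries of $\br^2$ or $\bh^2$. If it is cocompact, then $G$ is infinite, and Lemma~\ref{lem:slice} writes $\cE\ssm\{x\}$ as a finite union of sets $G\times_{K_j}B_j\cong\bn\times B_j$. We are then in case (2).

Conversely, let $G$ be a discrete group of isometries of $\br^2$ or $\bh^2$. Suppose that it is not cocompact. Write $\cE\ssm\{x\}=\bigsqcup_nA_n$ with $A_n$ compact and open and $|A_1|\ge14$. Choose closed discs $D_n$ whose translates are all disjoint and whose images leave every compact subset of the quotient. Embed $A_n$ in the interior of $D_n$, and delete the orbits of these sets from the plane. The result is homeomorphic to $S$ by Lemma~\ref{lem:star}(c), and $D_1$ contains a marker.

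If $G$ is cocompact and $\cE\ssm\{x\}\cong\bn\times T$, embed $14$ disjoint copies of $T$ in one disc with disjoint translates, and delete their orbit. Again we obtain $S$ with a marker.

\emph{Case (4).} Let $G$ act properly on $S$. If $G$ is infinite, then $|\Lambda|=2$ by Proposition~\ref{prop:limit}. If $G$ is finite, it preserves $\{e_-,e_+\}$ by Lemma~\ref{lem:trans}. In either case $G$ acts properly on an open annulus, and preserves a complete flat or hyperbolic metric on it. The isometry group of a hyperbolic annulus is $O(2)$ or $O(2)\times\bz/2$. So $G$ is isomorphic to a discrete subgroup of $\isom(S^1\times\br)=O(2)\times\isom(\br)$.

Conversely, an infinite discrete subgroup acts cocompactly on the cylinder. Delete the orbit of $14$ copies of $T$ placed in a disc with disjoint translates. The orbit accumulates at both ends, so we obtain $S$ with a marker. A finite subgroup lies in the product of a finite subgroup of $O(2)$ with a discrete infinite dihedral group. It therefore acts properly on $S$, and Proposition~\ref{prop:realize} applies.
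\end{proof}

\section{The proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:realize}, a group is realized on $S$ if and only if it acts properly on $S$. Such a group is countable, so (1) follows from Proposition~\ref{prop:construct}. Part (2) follows from Propositions~\ref{prop:construct} and~\ref{prop:limit}. If an infinite group acts properly, then by Proposition~\ref{prop:limit}, $S$ is not finitely non-orientable and $\cE$ is self-similar or translatable. So only finite groups act in case (3), and Theorem~\ref{thm:finite} says which.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Cases (1)--(4) are Proposition~\ref{prop:planar}. If an infinite group acts properly on $S$, then by Proposition~\ref{prop:limit}, $S$ is planar and $\cE$ is self-similar or translatable. So only finite groups act in case (5). Now apply Theorem~\ref{thm:finitegenus} and Proposition~\ref{prop:realize}.
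\end{proof}

Corollary~\ref{cor:proper} follows, because every restriction above was derived from the existence of a proper action alone.

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
The stated condition says that the action, with trivial signs, is admissible. By \cite{ACCL}, every finite subgroup of the mapping class group of an orientable infinite-type surface is represented by a group of isometries. Lemma~\ref{lem:necessary} then gives the condition. Conversely, Theorem~\ref{thm:finite} gives a faithful orientation-preserving action. It preserves a hyperbolic metric, and distinct isometries of that metric are not homotopic.
\end{proof}

\section{Notes on planar ends}\label{sec:planar}

By Proposition~\ref{prop:realize}, Theorems~\ref{thm:finite} and~\ref{thm:finitegenus} decide which finite groups are realized on any infinite-type 2-manifold. We finish by making these criteria explicit. Below, the orbit of an end means its $\Homeo(\cE)$-orbit unless a group is specified. Two ends with homeomorphic pointed clopen neighborhoods lie in the same orbit, since small such neighborhoods can be exchanged.

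\subsection{Countable and stable end spaces}

\begin{Lem}\label{lem:decomp}
Under the hypothesis of Theorem~\ref{thm:C}, there are finitely many finite orbits of planar ends. If their sizes are $n_1,\dots,n_r$, then
\[
\cE\cong\cE_0\sqcup\bigsqcup_{j=1}^r\big(\{1,\dots,n_j\}\times O_j\big),
\]
where each $O_j$ is self-similar and consists of planar ends, and every finite group acts on $\cE_0$ so that each point either has trivial stabilizer or is fixed and non-planar.
\end{Lem}

\begin{proof}
\emph{Stable ends.} We first show that $\cE$ is a finite disjoint union of self-similar clopen sets (compare \cite[Section 4]{MR}). Cover it by finitely many such sets and add them one at a time. Suppose that $U$, with star point $x$, is added to the union $Y$ of the previous ones. If $x\notin Y$, then $U\ssm Y\cong U$. If $x\in Y$, then $Y\cup U\cong Y$ by Lemmas~\ref{lem:star}(b) and~\ref{lem:absorb}.

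Write $\cE=U_1\sqcup\dots\sqcup U_k$ in this way with $k$ minimal. By Lemma~\ref{lem:star}(b) and (d), every point of $U_i$ has an infinite orbit unless it is the unique star point $x_i$ of $U_i$. We claim that such an $x_i$ has a finite orbit. If not, its orbit accumulates at a point $z$, every punctured neighborhood of which contains infinitely many disjoint copies of $U_i$. The point $z$ is not in $U_i$, because $U_i$ has only one star point. Lemma~\ref{lem:absorb} then gives $\cE\cong\cE\ssm U_i$, contradicting minimality.

So the finite orbits consist exactly of the unique star points, and $x_i$ and $x_l$ lie in the same orbit if and only if $U_i\cong U_l$. The pieces whose unique star point is planar provide the $O_j$. Let $\cE_0$ be the union of the others. A finite group acts on each of them as required, by Lemma~\ref{lem:star}(c) or (d).

\emph{Countably many planar ends.} Let $\cP^\beta$ denote the $\beta$th Cantor--Bendixson derivative of $\cP$. Let $R_\beta$ be the countable compact space whose $\beta$th derivative is one point. We use the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: a countable compact space whose $\beta$th derivative consists of $n$ points, $0<n<\infty$, is a disjoint union of $n$ copies of $R_\beta$. In particular, the top point of $R_\beta$ is a star point, and the planar ends of each given rank form one orbit. That orbit is finite and non-empty exactly when $\cP^\beta$ is, which happens for at most one $\beta$.

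If there is such a $\beta$, remove a compact open neighborhood of $\cP^\beta$ in $\cP$. If the remaining planar ends again have a finite non-empty derivative, remove a compact open neighborhood of that too, and continue. The ordinals involved decrease, so the process stops. The total set removed is a union of $n_1=|\cP^\beta|$ copies of $O_1=R_\beta$. It remains to find the action on what is left. So we may assume that no derivative of $\cP$ is finite and non-empty.

If $\cP$ is empty, use the trivial action. Otherwise write $\cP=\bigsqcup_iV_i$, with $V_i\cong R_{\beta_i}$ compact and open and $\operatorname{diam}V_i\to0$. A non-empty $\cP^\beta$ is not compact, since a non-empty countable compact space has a finite non-empty derivative. Hence the set $F_\beta=\cE_{np}\cap\overline{\cP^\beta}$ is non-empty. Let $z_i$ be a point of $F_{\beta_i}$ nearest to $V_i$.

We claim that $d(V_i,z_i)\to0$. Any subsequence has a further subsequence along which the $\beta_i$ are non-decreasing and the $V_i$ converge to a point $z\in\cE_{np}$. Then $z\in F_{\beta_i}$ for every $i$ in that subsequence, so $d(V_i,z_i)\le d(V_i,z)\to0$. This proves the claim.

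Every neighborhood of $z_i$ contains a copy of $V_i$ inside $\cP$. By Lemma~\ref{lem:absorb}, attaching $|G|-1$ further copies of each $V_i$ at $z_i$ does not change $\cE$. Let $G$ permute the $|G|$ copies of each $V_i$ freely and fix $\cE_{np}$. This action is continuous by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $G$ acts on $S$. It preserves each finite orbit of planar ends. In finite genus this is (3). In infinite genus, splitting these sets into $G$-orbits and applying Lemma~\ref{lem:necessary} gives (1) and (2).

Conversely, the relevant condition gives for each $j$ a $G$-set of size $n_j$ whose stabilizers $H$ come with faithful representations in $O(2)$. For each of its orbits $G/H$, identify $[G:H]$ copies of $O_j$ with $G\times_HO_j$, where $H$ fixes a star point of $O_j$ and acts freely elsewhere. At that star point, take the determinant as the sign, and transport it by $G$. Let $G$ act on $\cE_0$ as in Lemma~\ref{lem:decomp}, with signs induced by $\sigma$ in case (1) and trivial otherwise. This is a signed action, and it is admissible in cases (1) and (2). In case (3), let $\mu$ send the chosen star points to the given invariant sets, and send the remaining $G$-orbits, which are free, to distinct unused free orbits in $\Sigma$.
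\end{proof}

\subsection{Realizing every finite group}
The difficulty in Theorem~\ref{thm:D} is that the actions we are given may have non-trivial stabilizers at planar ends. We remove them by regrouping the pieces of an action of a much larger group.

Let a finite group $H$ act on a marked space $V$, with an invariant metric. By Lemma~\ref{lem:slice},
\begin{equation}\label{eq:pieces}
V\ssm\Fix(H)=\bigsqcup_jH\times_{K_j}B_j,\qquad K_j\ne H.
\end{equation}
If there are infinitely many pieces, then the $B_j$ approach $\Fix(H)$ and have diameters tending to zero, so the diameters of the whole pieces also tend to zero. Therefore \emph{any actions of a group on the individual pieces extend, by the identity on $\Fix(H)$, to an action on $V$}.

\begin{Lem}\label{lem:pgroup}
Let $L$ be a finite $p$-group such that $|L|$ divides $[H:H_x]$ for every planar $x\in V$. Then $L$ has an action on $V$ that is free on the planar points.
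\end{Lem}

\begin{proof}
We use induction on $|H|$, and may assume $L\ne1$. Then $\Fix(H)$ has no planar point, so it suffices to act on each piece in \eqref{eq:pieces}. Put $m=[H:K_j]$, and choose $L_j\le L$ of index $\gcd(|L|,m)$. Then $|L_j|$ divides $[K_j:H_x]$ for every planar $x\in B_j$. By induction, $L_j$ acts on $B_j$ freely on the planar points. The piece consists of $m$ copies of $B_j$, which we regroup as $m/[L:L_j]$ copies of $L\times_{L_j}B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $S$ is not odd, an action that is free on $\cP$ is admissible with trivial signs. This proves sufficiency.

Suppose that every finite group is realized. By (S4), applied to $(\bz/2)^3$, $S$ is not odd. Let $G$ have order $n>1$, and let $H=A_N$ be an alternating group. The $p$-part of the order of a cyclic or dihedral subgroup of $H$ is at most $2N$, while that of $|H|$ is at least $p^{\lfloor N/p\rfloor-1}$. So we can choose $N\ge\max(5,n^2)$ such that $n$ divides the index of every cyclic or dihedral subgroup.

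Take an admissible action of $H$ on $\cE$. By (S2), $n$ divides $[H:H_x]$ for every planar $x$. In particular $\Fix(H)$ has no planar point, and it suffices to let $G$ act on each piece in \eqref{eq:pieces}, freely on the planar points.

Fix a piece and put $m=[H:K_j]$. Since $H$ is simple and $K_j$ is a proper subgroup, $m\ge N\ge n^2$. For each prime $p$ dividing $n$, let $n_p$ be the $p$-part of $n$, and choose a subgroup $L_p\le G$ of order $n_p/\gcd(n_p,m)$. Then $|L_p|$ divides $[K_j:H_x]$ for all planar $x\in B_j$. By Lemma~\ref{lem:pgroup}, $L_p$ acts on $B_j$ freely on the planar points.

The indices $[G:L_p]$ are at most $n$, and their greatest common divisor is $\gcd(n,m)$. Every multiple of this divisor that is at least $n^2$ is a non-negative integer combination of the indices, so $m$ is such a combination. We can therefore regroup the $m$ copies of $B_j$ as a disjoint union of $G$-spaces $G\times_{L_p}B_j$. This proves the first statement.

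For the second, apply Theorem~\ref{thm:C}. If $r=0$, only (S4) remains. If $r\ge1$, choose an odd prime $p$ not dividing $n_1$. Every cyclic subgroup of $(\bz/p)^2$ has index divisible by $p$, so this group is not realized.
\end{proof}

\subsection{An uncountable family}
The last result shows that counting finite orbits is not enough in general.

\begin{Prop}\label{prop:example}
For every set $A$ of odd primes there is an orientable infinite-genus 2-manifold $S_A$, all of whose planar ends have infinite orbits, with the following property: for an odd prime $p$, the group $(\bz/p)^2$ is realized on $S_A$ if and only if $p\in A$.
\end{Prop}

\begin{proof}
For $k\ge1$, form $T_k$ by identifying a point of a Cantor set with the top point of $\omega^k+1$, and call the resulting point $t_k$. It is a star point of $T_k$ by Lemma~\ref{lem:star}(b). It is the only point of the Cantor set in the closure of the isolated points, and it has rank $k$ in that closure. So the copies of $t_k$ are recognizable locally.

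Let $m_k$ be the product of the primes in $A$ that are at most $k$. Let $U$ be the one-point compactification of a disjoint union containing $m_k$ copies of each $T_k$. Define $U'$ in the same way, using infinitely many copies of each $T_k$. Let $S_A$ have end space $U\sqcup U'$, with the two added points $e\in U$ and $e'\in U'$ as its only non-planar ends. Every planar end has infinitely many copies in $U'$.

Suppose that $G=(\bz/p)^2$ has an admissible action. Copies of $t_1$ accumulate at $e'$ but not at $e$, so $G$ fixes $e$. Hence, for large $k$, it permutes the $m_k$ copies of $t_k$ in $U$. Their stabilizers are cyclic by (S2), so $p$ divides $m_k$, and $p\in A$.

Conversely, let $p\in A$. Moving the finitely many copies of $T_k$ with $k<p$ from $U$ to $U'$ does not change the end space. The remaining $m_k$ are divisible by $p$. Group the copies in $U$ into spaces $G\times_CT_k$, where $C$ has order $p$ and acts freely on $T_k\ssm\{t_k\}$. Group the copies in $U'$ into spaces $G\times T_k$, and let $G$ fix $e$ and $e'$. With trivial signs, this action is admissible.
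\end{proof}

\end{document}
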